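\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\skipped}{skipped}
\DeclareMathOperator{\ASEP}{ASEP}
\newcommand{\x}{\mathbf{x}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\lt}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\br}[1]{\bigl\langle #1\bigr\rangle}

\title[From Macdonald polynomials to multiline queues]
{From Macdonald polynomials to multiline queues,\\ one ball at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

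\begin{abstract}
Corteel, Mandelshtam, and Williams \cite{CMW} expressed the Macdonald
polynomials $P_\lambda(\x;q,t)$ and $E_\lambda(\x;q,t)$, for any partition
$\lambda$, as generating functions of multiline queues. We give a short proof of
their theorem. Rather than checking that the generating functions satisfy the
Hecke relations, we start from the polynomials and compute their coefficients.
The Hecke relations let us carry one ball around the ring. This gives a single
linear equation, whose solution is the weight of a pairing. The argument uses
only basic properties of nonsymmetric Macdonald polynomials, and it treats
repeated and distinct parts alike.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and results}

In the multispecies \emph{asymmetric simple exclusion process} (ASEP),
neighboring particles on a ring trade places at rate $1$ or $t$. Its stationary
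distribution was described by \emph{multiline queues}, first by Ferrari and
Martin \cite{FM} for $t=0$ and then by Martin \cite{Martin} in general. Cantini,
de Gier, and Wheeler \cite{CGW} obtained the same distribution by specializing a
family of polynomials $f_\mu$, now called \emph{ASEP polynomials}, whose sum is a
Macdonald polynomial \cite{Mac95}.

Corteel, Mandelshtam, and Williams \cite{CMW} joined these two descriptions. They
put weights in $x_1,\dots,x_n,q,t$ on multiline queues and proved that the
generating functions are the $f_\mu$. Their proof verifies the relations that
characterize the $f_\mu$, by an induction with many cases. Multiline queues have
since been approached through integrable vertex models \cite{ANP,KOS}, and
through tableau formulas for Macdonald polynomials \cite{Man,JL,Stewart}.

The aim of this article is to derive the formula of \cite{CMW} directly from the
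polynomials. There are three steps.
\begin{enumerate}
\item Dividing $f_\mu$ by $\prod_{\mu_j>0}x_j$ leaves a linear combination of
smaller polynomials $f_\nu$.
\item The coefficients in this combination obey local rules, which move an entry
of $\nu$ one step to the right.
\item Moving an entry once around the ring produces the weight of one pairing in
a multiline queue.
\end{enumerate}
The first step follows an idea of Ben Dali and Williams \cite{BDW}; see
Section~\ref{sec:compare} for this and other precedents. We now give the
definitions and the precise statements.

\subsection{The exclusion process on a ring}

Fix $n\ge1$. A \emph{composition} is a vector $\mu=(\mu_1,\dots,\mu_n)$ of
nonnegative integers, and a \emph{partition} is a weakly decreasing composition.
The set of rearrangements of a partition $\lambda$ is denoted by $S_n(\lambda)$.
We write $s_i\mu$ for the result of exchanging $\mu_i$ and $\mu_{i+1}$, and we put
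\[
\omega\mu=(\mu_n,\mu_1,\dots,\mu_{n-1}),\qquad
\mu^-_j=\max(\mu_j-1,0),\qquad
\rho_i(\mu)=\begin{cases}t&\text{if }\mu_i>\mu_{i+1},\\
1&\text{otherwise.}\end{cases}
\]
As usual $\x^\mu=\prod_j x_j^{\mu_j}$, so that
$\x^{\mu-\mu^-}=\prod_{\mu_j>0}x_j$. The coefficient of $\x^\mu$ in $h$ is
denoted by $[\x^\mu]h$.

\begin{definition}
For $0\le t\le1$, the Markov chain $\ASEP(\lambda)$ on $S_n(\lambda)$ moves as
follows. Choose $i\in\{1,\dots,n\}$ uniformly, and replace $\mu$ by $s_i\mu$ with
probability $\rho_i(\mu)$. Here indices are read modulo $n$.
\end{definition}

\subsection{Multiline queues and their weights}

The objects and weights below are those of \cite[Section~1.2]{CMW}; see also
\cite[Sections~1.2--1.3]{BDW}.

\begin{definition}\label{def:MLQ}
Consider an array with columns $1,\dots,n$ and with rows $1,\dots,L$ numbered
upward, in which some cells hold a ball and no row is empty. Pair each ball in
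row $r\ge2$ with a ball in row $r-1$, giving different balls different partners.
A pairing within one column is \emph{trivial}. The pairings link the balls into
strings ending in row $1$, and the \emph{label} of a ball is the number of balls
in its string. The result is a \emph{multiline queue} if the following holds.
\begin{itemize}
\item[$(*)$] Whenever one ball lies directly above another, either the two are
paired or the lower ball has the strictly larger label.
\end{itemize}
The \emph{type} of the queue is the sequence of labels in row $1$, with $0$ for
an empty cell. The queue with no rows has type $(0,\dots,0)$.
\end{definition}

\begin{definition}\label{def:wt}
Draw the pairings between rows $r$ and $r-1$ in decreasing order of label. Within
one label, draw the trivial pairings first, and then the others, taking their
upper balls from right to left. A ball of row $r-1$ is \emph{free} until a pairing
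has been drawn to it.

Let $p$ be a nontrivial pairing of label $i$, from column $j$ of row $r$ to column
$j'$ of row $r-1$. Just before $p$ is drawn, let $\free(p)$ be the number of free
balls, and let $\skipped(p)$ be the number of those in columns $j+1,\dots,j'-1$,
read cyclically. With $c=i-r+1$, set
\begin{equation}\label{eq:wt}
\wt(p)=\frac{(1-t)\,t^{\skipped(p)}\,q^{c\,\chi(j'<j)}}{1-q^c\,t^{\free(p)}},
\end{equation}
where $\chi$ is $1$ on a true statement and $0$ on a false one. Trivial pairings
have weight $1$. The weight $\wt(Q)$ of a queue $Q$ is the product of the weights
of its pairings, times a factor $x_j$ for each ball in column $j$. Finally,
\[
F_\mu=\sum_{Q\text{ of type }\mu}\wt(Q),\qquad
Z_\lambda=\sum_{\mu\in S_n(\lambda)}F_\mu .
\]
\end{definition}

We will build queues by adding one row at the bottom, using the following
procedure.

\begin{definition}\label{def:proc}
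Let $\mu\in S_n(\lambda)$ and $\nu\in S_n(\lambda^-)$. Place a \emph{top ball} of
\emph{value} $\nu_j$ in each column with $\nu_j>0$, and a \emph{bottom ball} in
each column with $\mu_j>0$. As long as some top ball is unpaired, let $c$ be the
largest value of such a ball, and perform one of two steps.
\begin{itemize}
\item[(T)] If some unpaired top ball of value $c$ lies above a free bottom ball,
pair the rightmost such top ball trivially. This step has weight $1$.
\item[(N)] Otherwise, pair the rightmost unpaired top ball of value $c$ with any
free bottom ball. This step has weight \eqref{eq:wt}.
\end{itemize}
The weight of a complete run is the product of the weights of its steps. Its
\emph{outcome} is the composition $\kappa\in S_n(\lambda^-)$ in which $\kappa_j$
is the value of the top ball paired to the bottom ball in column $j$, or $0$ if
there is no such pairing. Let $W_\mu^\nu$ be the total weight of the runs with
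outcome $\mu^-$.
\end{definition}

For $\lambda\ne0$ and $\mu\in S_n(\lambda)$, the definitions give the row
decomposition used in \cite[Section~3]{CMW}:
\begin{equation}\label{eq:Frec}
F_\mu=\x^{\mu-\mu^-}\sum_{\nu\in S_n(\lambda^-)}W_\mu^\nu\,F_\nu .
\end{equation}
Indeed, deleting row $1$ from a queue of type $\mu$ leaves a queue of some type
$\nu\in S_n(\lambda^-)$. Labels and row numbers both drop by one, so the remaining
pairings keep their weights. A ball of value $c$ in row $2$ had label $c+1$, so
its exponent $i-r+1$ was $c$. For rows $1$ and $2$, condition $(*)$ says that once
all larger values have been paired, every ball of value $c$ above a free ball is
paired trivially. The permitted pairings of these rows are therefore the runs of
the procedure, drawn in the order of Definition~\ref{def:wt}. The type is $\mu$
exactly when the outcome is $\mu^-$.

\subsection{The main results}

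We prove the following theorem and its corollary.

\begin{theorem}[Corteel--Mandelshtam--Williams]\label{thm:main}
For every partition $\lambda$,
\[
P_\lambda(\x;q,t)=Z_\lambda(\x;q,t)\qquad\text{and}\qquad
E_\lambda(\x;q,t)=F_\lambda(\x;q,t),
\]
where $P_\lambda$ and $E_\lambda$ are the symmetric and nonsymmetric Macdonald
polynomials.
\end{theorem}

\begin{corollary}[\cite{Martin,CMW}]\label{cor:ASEP}
At $x_1=\dots=x_n=q=1$, the ratios $F_\mu/Z_\lambda$ for $\mu\in S_n(\lambda)$ are
the stationary probabilities of $\ASEP(\lambda)$.
\end{corollary}

\subsection{The Hecke algebra and ASEP polynomials}

Let $s_i$ act on $\Q(q,t)[x_1,\dots,x_n]$ by exchanging $x_i$ and $x_{i+1}$, and
let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. For $1\le i<n$ define
\begin{equation}\label{eq:T}
T_i=t-(tx_i-x_{i+1})\partial_i=ts_i+(1-t)x_{i+1}\partial_i ,
\end{equation}
and let $(\omega h)(x_1,\dots,x_n)=h(qx_n,x_1,\dots,x_{n-1})$. The nonsymmetric
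Macdonald polynomials $E_\mu$ are the monic joint eigenfunctions of the operators
$Y_i=T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}$. These are the
$E_\mu$ of both \cite{CMW} and \cite{HHL}.

For a partition $\lambda$, let $V_\lambda$ be the span of the $E_\mu$ with
$\mu\in S_n(\lambda)$. Let $U_\lambda$ be the span of the monomials whose sorted
exponent vector is strictly below $\lambda$ in dominance order. We take three
standard facts from the literature, and nothing else.
\begin{itemize}
\item[(M1)] \emph{Triangularity} \cite[Section~2.1]{HHL},
\cite[Section~VI.4]{Mac95}. There is a partial order $\prec$ on $S_n(\lambda)$,
with least element $\lambda$, such that modulo $U_\lambda$ each $E_\mu$ equals
$\x^\mu$ plus a combination of the $\x^\nu$ with $\nu\prec\mu$. Also
$P_\lambda\equiv\sum_{\mu\in S_n(\lambda)}\x^\mu$ modulo $U_\lambda$.
\item[(M2)] \emph{Invariance} \cite[Sections~5.3--5.4]{Mac03},
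\cite[Section~6.18]{Haiman}. The space $V_\lambda$ contains $P_\lambda$ and is
stable under the $T_i$. It is therefore also stable under
$\omega=T_{n-1}\cdots T_1Y_1$ and, being finite-dimensional, under $\omega^{-1}$.
\item[(M3)] \emph{The Knop--Sahi shift} \cite{Knop,Sahi}, in the form given in
\cite[Section~2.1]{HHL}. For every composition $\mu$,
\[
E_{(\mu_n+1,\mu_1,\dots,\mu_{n-1})}=q^{\mu_n}\,x_1\,\omega^{-1}E_\mu .
\]
\end{itemize}

By (M1), the matrix $([\x^\nu]E_\mu)_{\mu,\nu\in S_n(\lambda)}$ is unitriangular.
Thus $V_\lambda\cap U_\lambda=0$, and we may make the following definition.

\begin{definition}\label{def:f}
For $\mu\in S_n(\lambda)$, let $f_\mu$ be the unique element of $V_\lambda$ that
is congruent to $\x^\mu$ modulo $U_\lambda$.
\end{definition}

The $f_\mu$ form a basis of $V_\lambda$, and
\begin{equation}\label{eq:expand}
h=\sum_{\nu\in S_n(\lambda)}\bigl([\x^\nu]h\bigr)\,f_\nu
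\qquad\text{for all }h\in V_\lambda .
\end{equation}
The next lemma lists known properties of ASEP polynomials \cite{KT,CGW}. With
Definition~\ref{def:f}, they can be read off from leading terms.

\begin{lemma}\label{lem:f}
We have $E_\lambda=f_\lambda$ and $P_\lambda=\sum_{\mu\in S_n(\lambda)}f_\mu$.
Moreover,
\begin{align}
(T_i-t)f_\mu&=\rho_i(s_i\mu)\,f_{s_i\mu}-\rho_i(\mu)\,f_\mu
\qquad(1\le i<n),\label{eq:hecke}\\
\omega f_{\omega\mu}&=q^{\mu_n}f_\mu .\label{eq:cyclic}
\end{align}
In particular, $T_if_\mu=f_{s_i\mu}$ if $\mu_i>\mu_{i+1}$, and $T_if_\mu=tf_\mu$
if $\mu_i=\mu_{i+1}$.
\end{lemma}

\begin{proof}
By (M2), both sides of each identity lie in $V_\lambda$, so it suffices to compare
them modulo $U_\lambda$. The first two identities then follow from (M1). Equation
\eqref{eq:cyclic} holds because $\omega$ preserves $U_\lambda$ and
$\omega\x^{\omega\mu}=q^{\mu_n}\x^\mu$. For $a>b$ we have
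\[
x_{i+1}\partial_i(x_i^ax_{i+1}^b)=-x_{i+1}\partial_i(x_i^bx_{i+1}^a)
=x_i^bx_{i+1}^a+\sum_{b<e<a}x_i^ex_{i+1}^{a+b-e},
\]
and replacing $a,b$ by $e,a+b-e$ strictly lowers a sorted exponent vector in
dominance order. Hence $T_i$ preserves $U_\lambda$, and $T_i\x^\mu$ is congruent to
\[
\x^{s_i\mu},\qquad t\x^\mu,\qquad\text{or}\qquad t\x^{s_i\mu}-(1-t)\x^\mu
\]
according as $\mu_i$ is greater than, equal to, or less than $\mu_{i+1}$. This is
\eqref{eq:hecke}.
\end{proof}

Our plan is to show that the $f_\mu$ satisfy the recursion \eqref{eq:Frec}. This
amounts to two statements.

\begin{proposition}\label{prop:key}
For $\mu\in S_n(\lambda)$, put $g_\mu=f_\mu/\x^{\mu-\mu^-}$. Then
\begin{align}
g_\mu&\in V_{\lambda^-},\label{eq:A}\\
[\x^\nu]g_\mu&=W_\mu^\nu\qquad\text{for all }\nu\in S_n(\lambda^-).\label{eq:B}
\end{align}
\end{proposition}

Granting this proposition, we obtain all of the results.

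\begin{theorem}\label{thm:Ff}
For every composition $\mu$ we have $F_\mu=f_\mu$. In particular, the $F_\mu$
satisfy the qKZ relations \eqref{eq:hecke} and \eqref{eq:cyclic}.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:Ff} and~\ref{thm:main}]
Equations \eqref{eq:A}, \eqref{eq:expand}, and \eqref{eq:B} give
$f_\mu=\x^{\mu-\mu^-}\sum_\nu W_\mu^\nu f_\nu$. This is the recursion
\eqref{eq:Frec}, and $f_0=1=F_0$. So $F_\mu=f_\mu$ by induction on the largest part
of $\mu$. Theorem~\ref{thm:main} now follows from Lemma~\ref{lem:f}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ASEP}]
We use the usual telescoping argument. At $q=1$ the weight \eqref{eq:wt} becomes
$t^{\skipped(p)}/(1+t+\dots+t^{\free(p)-1})$, which is defined and nonnegative for
$0\le t\le1$. The queue with only trivial pairings shows that $F_\mu(1,\dots,1)>0$.
By \eqref{eq:T} and \eqref{eq:hecke}, at $x_1=\dots=x_n=q=1$ we have
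\[
\rho_i(s_i\mu)F_{s_i\mu}-\rho_i(\mu)F_\mu
=(1-t)\Bigl(\frac{\partial F_\mu}{\partial x_i}
-\frac{\partial F_\mu}{\partial x_{i+1}}\Bigr)
\]
for $i<n$. By \eqref{eq:cyclic} this also holds for $i=n$, with indices modulo $n$.
The sum over $i$ of the right side is zero, which gives the balance equation at
the state $\mu$.
\end{proof}

It remains to prove Proposition~\ref{prop:key}. Section~\ref{sec:row} proves
\eqref{eq:A}, and Section~\ref{sec:ring} proves \eqref{eq:B}.
Section~\ref{sec:compare} compares the argument with earlier ones.

\section{Removing the bottom row: the proof of \eqref{eq:A}}\label{sec:row}

We begin with $\mu=\lambda$. Suppose that $\lambda$ has $k$ positive parts, and
let
\[
\alpha=(0,\dots,0,\lambda_1-1,\dots,\lambda_k-1)\in S_n(\lambda^-).
\]
Apply (M3) $k$ times, starting from $\alpha$. Since $\omega^{-1}$ is a ring
automorphism sending $x_j$ to $x_{j+1}$ for $j<n$, we find that
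$f_\lambda=E_\lambda$ is a power of $q$ times
\[
(x_1\omega^{-1})^kE_\alpha=x_1\cdots x_k\;\omega^{-k}E_\alpha .
\]
Hence $g_\lambda\in V_{\lambda^-}$ by (M2).

Now suppose that $g_\mu\in V_{\lambda^-}$ and $\mu_i>\mu_{i+1}$, so that
$f_{s_i\mu}=T_if_\mu$. The operator $T_i$ commutes with multiplication by
$x_ix_{i+1}$, and by $x_j$ for $j\ne i,i+1$. Also, from
$\partial_i(x_ih)=h+x_{i+1}\partial_ih$ we get
$T_i(x_ih)=x_{i+1}(T_i+1-t)h$. Therefore
\begin{equation}\label{eq:g}
g_{s_i\mu}=\begin{cases}T_i\,g_\mu&\text{if }\mu_i>\mu_{i+1}>0,\\
(T_i+1-t)\,g_\mu&\text{if }\mu_i>\mu_{i+1}=0.\end{cases}
\end{equation}
In both cases $g_{s_i\mu}\in V_{\lambda^-}$ by (M2). Every element of
$S_n(\lambda)$ is reached from $\lambda$ by such exchanges, so \eqref{eq:A}
follows.\qed

\section{Carrying a ball around the ring: the proof of \eqref{eq:B}}
\label{sec:ring}

Fix $\lambda$. We record a pair $\mu\in S_n(\lambda)$, $\nu\in S_n(\lambda^-)$ as a
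word in the \emph{letters} $\lt{\nu_j}{\mu_j}$, and define its \emph{bracket} by
\[
\br{\lt{\nu_1}{\mu_1}\cdots\lt{\nu_n}{\mu_n}}=[\x^\nu]g_\mu .
\]
A letter $\lt c0$ with $c>0$ should be pictured as a top ball looking for a
partner. The next lemma says how it moves to the right, and what remains when no
such letter is left.

\begin{lemma}\label{lem:rules}
The following rules hold, where $A$ and $B$ stand for the rest of the word:
\begin{align}
\br{A\lt c0\lt bmB}&=t\,\br{A\lt bm\lt c0B}+(1-t)\br{A\lt cm\lt b0B}
&&\text{if $m>0$ and $b<c$},\label{eq:split}\\
\br{A\lt c0\lt bmB}&=\br{A\lt bm\lt c0B}
&&\text{if $m=0$ or $b\ge c$},\label{eq:pass}\\
\br{A\lt c0}&=q^c\,\br{\lt c0A}.\label{eq:wrap}
\end{align}
Furthermore, if $\nu_j=0$ whenever $\mu_j=0$, then
\begin{equation}\label{eq:end}
\br{\lt{\nu_1}{\mu_1}\cdots\lt{\nu_n}{\mu_n}}=\chi(\nu=\mu^-).
\end{equation}
\end{lemma}

\begin{proof}
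Let $(\mu_i,\mu_{i+1})=(m,0)$ and $(\nu_i,\nu_{i+1})=(c,b)$, so that the left side
of \eqref{eq:split} and \eqref{eq:pass} is $[\x^\nu]g_{s_i\mu}$. Suppose that
$m>0$. By \eqref{eq:A} we may expand $g_\mu$ as in \eqref{eq:expand}. Then
\eqref{eq:g} and \eqref{eq:hecke} give
\[
[\x^\nu]g_{s_i\mu}=[\x^\nu](T_i+1-t)g_\mu
=\rho_i(\nu)\,[\x^{s_i\nu}]g_\mu+\bigl(1-\rho_i(\nu)\bigr)\,[\x^\nu]g_\mu .
\]
This is \eqref{eq:split} when $b<c$, and \eqref{eq:pass} when $b\ge c$. If $m=0$,
then $T_if_\mu=tf_\mu$. By \eqref{eq:T}, $f_\mu$ is then symmetric in $x_i$ and
$x_{i+1}$. So is $g_\mu$, which gives \eqref{eq:pass}.

If $\mu_n=0$, then \eqref{eq:cyclic} gives $g_\mu=\omega g_{\omega\mu}$. Hence
$[\x^\nu]g_\mu=q^{\nu_n}[\x^{\omega\nu}]g_{\omega\mu}$, which is \eqref{eq:wrap}.

Finally, suppose that $\nu_j=0$ whenever $\mu_j=0$. The remaining entries of $\nu$
are then the positive parts of $\lambda$, each lowered by one, so
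$\nu+\mu-\mu^-\in S_n(\lambda)$. By Definition~\ref{def:f},
$[\x^\nu]g_\mu=[\x^{\nu+\mu-\mu^-}]f_\mu=\chi(\nu=\mu^-)$.
\end{proof}

By \eqref{eq:pass} with $c=0$, the \emph{blank} letter $\lt00$ commutes with every
letter. A bracket thus depends only on the sequence of nonblank letters. From now
on we insert and delete blanks freely, evaluating a bracket on any representative
of length $n$.

\begin{proof}[Proof of \eqref{eq:B}]
Run the procedure of Definition~\ref{def:proc} for $\mu$ and $\nu$. To the set
$\pi$ of pairings drawn at some stage we attach a word $w(\pi)=w_1\cdots w_n$. Let
$u_j$ be the value of the unpaired top ball in column $j$, or $0$ if there is
none, and put
\[
w_j=\begin{cases}
\lt{d}{\mu_j}\lt{u_j}{0}&\text{if column $j$ has a bottom ball paired to a top
ball of value $d$,}\\[3pt]
\lt{u_j}{\mu_j}&\text{otherwise.}
\end{cases}
\]
No step increases the number of nonblank letters, or changes the multiset of
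nonzero entries in either row of the word. So $\br{w(\pi)}$ is always defined. At
the start it equals $[\x^\nu]g_\mu$. At the end of a run with outcome $\kappa$ the
word is $\lt{\kappa_1}{\mu_1}\cdots\lt{\kappa_n}{\mu_n}$, whose bracket is
$\chi(\kappa=\mu^-)$ by \eqref{eq:end}. Thus \eqref{eq:B} follows by iteration,
once we show that at every stage before the end
\begin{equation}\label{eq:step}
\br{w(\pi)}=\sum_p\wt(p)\,\br{w(\pi\cup\{p\})},
\end{equation}
where $p$ ranges over the pairings allowed in the next step.

A step (T) replaces $\lt c{\mu_j}$ by $\lt c{\mu_j}\lt00$ and has weight $1$, so
\eqref{eq:step} holds.

Consider a step (N), for the top ball of value $c$ in column $j$. There is no free
ball beneath it, so $w_j$ ends with the letter $\lt c0$. Carry this letter to the
right end of the word, bring it to the front by \eqref{eq:wrap}, and carry it on
to its starting place. The letters $\lt bm$ with $m>0$ that it meets correspond to
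the bottom balls. For a paired bottom ball we have $b\ge c$, because values are
treated in decreasing order. For a free bottom ball we have $b<c$, because $c$ is
the largest unpaired value and step (T) is not available. So we use
\eqref{eq:split} at the free balls and \eqref{eq:pass} everywhere else.

At the free ball in column $j'$, the first term of \eqref{eq:split} lets the letter
travel on with a factor $t$. In the second term the letter has left $w_j$, and
$\lt{u_{j'}}{\mu_{j'}}$ has become $\lt{c}{\mu_{j'}}\lt{u_{j'}}{0}$. That word is
$w(\pi\cup\{p\})$, where $p$ is the pairing from column $j$ to column $j'$. On its
way to column $j'$ the letter has passed $\skipped(p)$ free balls, and it has used
\eqref{eq:wrap} exactly when $j'<j$. After the full turn it has passed all of the
$N$ free balls and used \eqref{eq:wrap} once. Altogether,
\[
\br{w(\pi)}=\sum_p(1-t)\,t^{\skipped(p)}q^{c\,\chi(j'<j)}\,\br{w(\pi\cup\{p\})}
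\;+\;q^ct^N\,\br{w(\pi)} .
\]
Here $N=\free(p)$ for every $p$, and $1-q^ct^N\ne0$ since $c\ge1$. Solving for
$\br{w(\pi)}$ gives \eqref{eq:step}, with the weight \eqref{eq:wt}.
\end{proof}

This completes the proof of Proposition~\ref{prop:key}, and with it the proofs of
Theorem~\ref{thm:main}, Theorem~\ref{thm:Ff}, and Corollary~\ref{cor:ASEP}.

\begin{example}
Let $\mu=(0,3,2)$ and $\nu=(2,1,0)$, so that the initial word is
$w=\lt20\lt13\lt02$. Carrying $\lt20$ around the ring gives
\[
\br{w}=(1-t)\br{\lt23\lt10\lt02}+t(1-t)\br{\lt13\lt22}+q^2t^2\br{w}.
\]
The second bracket on the right vanishes by \eqref{eq:end}. In the first word,
$w'=\lt23\lt10\lt02$, the top ball of value $1$ has lost the ball beneath it and
must travel in turn. We get $\br{w'}=(1-t)\br{\lt23\lt12}+qt\br{w'}$, where
$\br{\lt23\lt12}=1$ by \eqref{eq:end}. Hence
\[
\br{w}=\frac{1-t}{1-q^2t^2}\cdot\frac{1-t}{1-qt},
\]
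which is the weight of the only run with outcome $\mu^-=(0,2,1)$.
\end{example}

\begin{remark}\label{rem:order}
The proof of \eqref{eq:step} never uses that step (N) selects the rightmost ball.
Any other choice among the unpaired top balls of value $c$ gives the same total
$W_\mu^\nu$. This independence of the pairing order is proved by an involution in
\cite[Lemma~2.1]{CMW}, where it is needed for the main theorem. Here it is a
consequence of the proof.
\end{remark}

\section{Comparing this proof with other approaches}\label{sec:compare}

The proof in \cite{CMW} establishes \eqref{eq:hecke} and \eqref{eq:cyclic} for the
generating functions $F_\mu$. The cyclic relation requires the involution of
Remark~\ref{rem:order} and a count of wrapping pairings. The Hecke relation
requires a comparison of four sums over two-line queues, for each relative order
of the four entries in two adjacent columns, followed by an induction in five
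parts. None of this is needed above, because the relations for the $f_\mu$ are
visible on leading terms. Moreover, to compute the coefficients we only ever move
a letter with bottom entry $0$. We never have to describe what happens to a queue
when two bottom balls are exchanged.

Facts (M1) and (M2) are also used in \cite{CMW}. The only additional input is
(M3), which involves no combinatorial formula. It expresses the fact that
$x_1\omega^{-1}$ preserves both Cherednik's inner product and the order on
monomials \cite[Section~2.1]{HHL}. One difference is that we reach
Corollary~\ref{cor:ASEP} through Macdonald polynomials, whereas the proofs of that
corollary in \cite{Martin,CMW} do not depend on them.

The integrable approach writes the polynomials, or the stationary probabilities,
as traces or partition functions \cite{CGW,BW,ANP,KOS}. It rests on a solution of
the Yang--Baxter equation, and to obtain multiline queues one must then match the
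traces with the queue weights, as is done for Martin's construction in
\cite{ANP,KOS}. The tableau approach works with formulas of
Haglund--Haiman--Loehr type and reduces the number of terms. Mandelshtam
\cite{Man} uses probabilistic operators to obtain a compact formula for
$P_\lambda$, related to Martin's queues. Jin and Lin \cite{JL} use superization,
and one of their formulas is equivalent to the multiline queue formula. Stewart
\cite{Stewart} compresses the formula of \cite{HHL} for a family of compositions.
Our proof uses neither a vertex model nor a tableau formula.

The closest precedents for the method are the following. Ben Dali and Williams
\cite{BDW} characterize their interpolation ASEP polynomials by the analogue of
Definition~\ref{def:f}. They also prove a recursion first for packed compositions
and then extend it to all compositions, which is the pattern of
Section~\ref{sec:row}. They quote the homogeneous multiline queue formula from
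\cite{CMW}. Guo and Ram \cite{GR} derive a box-by-box recursion from Cherednik's
intertwiners, and so they too compute a formula instead of verifying one. Their
recursion yields nonattacking fillings, which can outnumber multiline queues when
parts repeat: for $\lambda=(2,2,1,1,0,0)$ there are nine fillings and seven queues.

Finally, the motion in \eqref{eq:split} is familiar. A particle that passes a
weaker one with probability $t$, and displaces it with probability $1-t$, is the
mechanism of the $t$-PushTASEP studied in \cite{AMW}. The reading of
\eqref{eq:wt} at $q=1$ as repeated trips around the ring goes back to
\cite{Martin}, and moving one factor around a cyclic product is a standard way to
evaluate traces in the matrix ansatz. What is new here, to our knowledge, is the
use of this motion to compute the coefficients $[\x^\nu]g_\mu$, through
Lemma~\ref{lem:rules} and the words $w(\pi)$.

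\begin{thebibliography}{CdGW15}

\bibitem[AMW24]{AMW}
Arvind Ayyer, James Martin, and Lauren Williams.
\newblock The inhomogeneous $t$-PushTASEP and Macdonald polynomials.
\newblock arXiv:2403.10485, 2024.

\bibitem[ANP23]{ANP}
Amol Aggarwal, Matthew Nicoletti, and Leonid Petrov.
\newblock Colored interacting particle systems on the ring: stationary measures
from Yang--Baxter equation.
\newblock arXiv:2309.11865, 2023.

\bibitem[BDW25]{BDW}
Houcine Ben Dali and Lauren Williams.
\newblock A combinatorial formula for interpolation Macdonald polynomials.
\newblock arXiv:2510.02587, 2025.

\bibitem[BW19]{BW}
Alexei Borodin and Michael Wheeler.
\newblock Nonsymmetric Macdonald polynomials via integrable vertex models.
\newblock arXiv:1904.06804, 2019.

\bibitem[CdGW15]{CGW}
Luigi Cantini, Jan de Gier, and Michael Wheeler.
\newblock Matrix product formula for Macdonald polynomials.
\newblock {\em J. Phys. A}, 48(38):384001, 2015.

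\bibitem[CMW22]{CMW}
Sylvie Corteel, Olya Mandelshtam, and Lauren Williams.
\newblock From multiline queues to Macdonald polynomials via the exclusion
process.
\newblock {\em Amer. J. Math.}, 144(2):395--436, 2022. arXiv:1811.01024.

\bibitem[FM07]{FM}
Pablo A. Ferrari and James B. Martin.
\newblock Stationary distributions of multi-type totally asymmetric exclusion
processes.
\newblock {\em Ann. Probab.}, 35(3):807--832, 2007.

\bibitem[GR21]{GR}
Weiying Guo and Arun Ram.
\newblock Comparing formulas for type $GL_n$ Macdonald polynomials.
\newblock arXiv:2104.02942, 2021.

\bibitem[Hai06]{Haiman}
Mark Haiman.
\newblock Cherednik algebras, Macdonald polynomials and combinatorics.
\newblock In {\em International Congress of Mathematicians, Vol.~III}, pages
843--872. Eur. Math. Soc., 2006.

\bibitem[HHL08]{HHL}
J. Haglund, M. Haiman, and N. Loehr.
\newblock A combinatorial formula for nonsymmetric Macdonald polynomials.
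\newblock {\em Amer. J. Math.}, 130(2):359--383, 2008.

\bibitem[JL26]{JL}
Emma Yu Jin and Xiaowei Lin.
\newblock Combinatorial formulas for Macdonald polynomials by superizations.
\newblock arXiv:2602.12672, 2026.

\bibitem[Kno97]{Knop}
Friedrich Knop.
\newblock Integrality of two variable Kostka functions.
\newblock {\em J. Reine Angew. Math.}, 482:177--189, 1997.

\bibitem[KOS24]{KOS}
Atsuo Kuniba, Masato Okado, and Travis Scrimshaw.
\newblock A strange five vertex model and multispecies ASEP on a ring.
\newblock arXiv:2408.12092, 2024.

\bibitem[KT07]{KT}
Masahiro Kasatani and Yoshihiro Takeyama.
\newblock The quantum Knizhnik--Zamolodchikov equation and non-symmetric
Macdonald polynomials.
\newblock {\em Funkcial. Ekvac.}, 50(3):491--509, 2007.

\bibitem[Mac95]{Mac95}
I. G. Macdonald.
\newblock {\em Symmetric functions and Hall polynomials}.
\newblock Oxford University Press, second edition, 1995.

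\bibitem[Mac03]{Mac03}
I. G. Macdonald.
\newblock {\em Affine Hecke algebras and orthogonal polynomials}.
\newblock Cambridge Tracts in Mathematics 157, Cambridge University Press, 2003.

\bibitem[Man24]{Man}
Olya Mandelshtam.
\newblock Probabilistic operators for non-attacking tableaux and a compact formula
for the symmetric Macdonald polynomials.
\newblock arXiv:2401.17223, 2024.

\bibitem[Mar20]{Martin}
James B. Martin.
\newblock Stationary distributions of the multi-type ASEP.
\newblock {\em Electron. J. Probab.}, 25, 2020. arXiv:1810.10650.

\bibitem[Sah96]{Sahi}
Siddhartha Sahi.
\newblock Interpolation, integrality, and a generalization of Macdonald's
polynomials.
\newblock {\em Internat. Math. Res. Notices}, (10):457--471, 1996.

\bibitem[Ste26]{Stewart}
Alexander P. Stewart.
\newblock Compression formula for nonattacking fillings of non-symmetric Macdonald
polynomials.
\newblock arXiv:2610.29950, 2026.

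\end{thebibliography}

\end{document}
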